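# Stable cohomology of moduli of one-dimensional sheaves on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the low-degree integral cohomology of the moduli stack of one-dimensional semistable sheaves with sufficiently positive determinant on an arbitrary smooth projective surface. When semistability and stability agree, it follows that the Betti numbers of the moduli space stabilise to those of the Hilbert schemes of points.

As an application we settle the conjecture of Si and Zhang on the corresponding intersection Betti numbers: both of its assertions fail on surfaces of general type.

# Part I. Sheaves, pairs and Hilbert schemes

## 1. Introduction

Let $S$ be a smooth connected complex projective surface with canonical class $K$. Göttsche [Gö] showed that $b_k(S^{[m]})$ is independent of $m$ for $m\ge k$. Its value $b_k^\infty$ is given by
$$\sum_k b_k^\infty q^k=\prod_{i\ge1}\frac{(1+q^{2i-1})^{b_1(S)}(1+q^{2i+1})^{b_1(S)}}{(1-q^{2i})^{b_2(S)+1}(1-q^{2i+2})}.\tag{1}$$
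Coskun and Woolf [CW] conjectured a similar stabilisation for sheaves of any positive rank. This paper concerns rank zero.

Fix an ample divisor $H$, an effective ample line bundle $L$ and an integer $\chi$. Let $\mathfrak M(L,\chi)$ be the stack of $H$-semistable one-dimensional sheaves $F$ with $\det F\cong L$ and $\chi(F)=\chi$. The isomorphism with $L$ is not part of the data. Let $M(L,\chi)$ be the projective coarse moduli space.

The intersection Betti numbers of $M(L,\chi)$ stabilise to $b_k^\infty$ on the plane [Y1], on K3 surfaces [MM] and on del Pezzo surfaces [PSSZ]. Si and Zhang proved this whenever $-K$ is nef, and proposed a rank zero version of the Coskun–Woolf conjecture.

**Conjecture 1.1** ([SZ2, Conjecture 1.3]). *Fix $k$, $\chi$ and an ample line bundle $L_0$. For all sufficiently large $d$:*

*(a) $\dim IH^k(M(L_0^d,\chi))$ is independent of $d$;*

*(b) if $M(L_0^d,\chi)$ is irreducible, this dimension is $b_k^\infty$.*

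We show that stabilisation holds on every surface for ordinary cohomology, and that it fails for intersection cohomology.

Let $\mathbb F$ be the universal sheaf. For $\gamma\in H^i(S;\mathbb Q)$ put $\mathrm{ch}_j(\gamma)=\int_S\mathrm{ch}_j(\mathbb F)\gamma$, a class of degree $2j+i-4$. Let $\mathbb T$ be the free graded-commutative $\mathbb Q$-algebra on the symbol $\mathrm{ch}_1(\mathrm{pt})$ and the symbols $\mathrm{ch}_j(\gamma)$ of positive degree, where $j\ge2$ and $\gamma$ runs through a homogeneous basis.

**Theorem 1.2.** *For every $S$ and every very ample line bundle $A$ there is an integer $n_0$ with the following property. Let $L=A^n\otimes A'$, where $n\ge n_0$ and $A'$ is globally generated. Then for all $H$ and $\chi$, in degrees at most $n-3$:*

1. *there is a ring isomorphism $H^*(\mathfrak M(L,\chi);\mathbb Z)\cong H^*(S^{[m]}\times\mathbb P^\infty;\mathbb Z)$ for an explicit $m\ge 2n$;*
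2. *the map $\mathbb T\to H^*(\mathfrak M(L,\chi);\mathbb Q)$ is an isomorphism;*
3. *if every semistable sheaf is stable, then $H^*(M(L,\chi);\mathbb Q)\cong\mathbb T/(\mathrm{ch}_2(H))$ and $b_k(M(L,\chi))=b_k^\infty$.*

The hypothesis in (3) holds if $\chi$ is coprime to $L\cdot H$. For any $n$, all large powers of an ample line bundle have the form $A^n\otimes A'$.

**Theorem 1.3.** *Let $H$ be the hyperplane class.*

1. *If $S\subset\mathbb P^3$ is a smooth sextic and $\chi$ is fixed, the number of irreducible components of $M(\mathcal O(n),\chi)$ tends to infinity with $n$.*
2. *Let $S\subset \mathbb P^4$ be a very general intersection of a quadric and a quartic. For all large even $n$ the space $M=M(\mathcal O(n),1)$ is irreducible, and $\dim IH^2(M)>b_2(M)=b_2^\infty$.*

We take the intersection cohomology of a reducible variety to be the sum over its components, each graded from zero. Thus (1) disproves Conjecture 1.1(a) for $k=0$. Statement (2) disproves Conjecture 1.1(b), and does not depend on this convention.

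The proofs in [PSSZ, SZ2] discard the sheaves with non-integral support, after showing that they have large codimension. On a general surface these moduli spaces have pathologies, as noted in [SZ1, §5]. In Theorem 1.3 the sheaves in question fill up components or a divisor. We use three ingredients instead:

1. a stack of pairs which contains both a relative Hilbert scheme and a cone over $\mathfrak M(L,\chi)$;
2. a bound on the effect of removing a stratum which makes no reference to its codimension;
3. a periodicity theorem for relative Hilbert schemes.

The second can be seen in a small example. Let $\mathbb G_m$ act with opposite weights on two linear spaces $\mathbb C^a$ and $\mathbb C^b$ meeting at the origin. Removing the attracting set $\mathbb C^a$ from their union leaves $\mathbb C^b\setminus 0$. The cohomology is unchanged in degrees below $2b-1$, however large $a$ is. In our situation the repelling sets are spaces of extensions, and Riemann–Roch forces them to be large.

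The use of pairs to compare moduli of sheaves with Hilbert schemes goes back to Thaddeus [Th]; see [CC] for the plane. Relative Hilbert schemes are also central in [PSSZ, SZ2]. Hyperbolic localisation was applied to moduli stacks of bundles in [DG].

The paper is organised as follows. In Section 2 we construct the stack of pairs. In Section 3 we compare sheaves with relative Hilbert schemes, and in Section 4 we compare these with $S^{[m]}$. Section 5 proves Theorem 1.2. Section 6 contains two dimension estimates, which are used in Section 7 to prove Theorem 1.3.

## 2. Admissible pairs

We may assume that $H$ is very ample. Put $\mu=\chi/(L\cdot H)$. For a sheaf $E$ of dimension at most one, put
$$d(E)=c_1(E)\cdot H,\qquad \varphi(E)=\chi(E)-\mu\, d(E).$$
Both functions are additive.

**Definition 2.1.** A *pair* $(F,s)$ consists of a pure one-dimensional sheaf with $\det F\cong L$ and $\chi(F)=\chi$, and a section $s\in H^0(F)$, possibly zero. It is *admissible* if $\varphi(Q)\ge0$ for every quotient $Q$ of $\operatorname{coker}s$. It is a *stable pair* if $\operatorname{coker}s$ has finite length.

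Stable pairs are admissible. So is every pair in which $F$ is semistable.

**Lemma 2.2.** *Admissibility is an open condition, and the sheaves occurring in admissible pairs form a bounded family.*

*Proof.* Effective divisors of bounded degree form a bounded family. Hence $\chi(\mathcal O_Y)$ is bounded below on subschemes $Y\subset S$ of dimension at most one and degree at most $L\cdot H$.

If $(F,s)$ is admissible, every quotient of $F$ is an extension of a quotient of $\operatorname{coker}s$ by such an $\mathcal O_Y$. So $\varphi$ is uniformly bounded below on quotients of $F$, and the slopes of subsheaves are uniformly bounded above. Boundedness follows from [HL, Theorem 3.3.7].

In a family of pairs of finite type, all cokernels are quotients of a fixed sum of line bundles. By the first paragraph, their quotients with $\varphi<0$ have finitely many Hilbert polynomials. The non-admissible locus is therefore the image of finitely many relative Quot schemes, and is closed. ∎

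Choose $t$ such that all these sheaves are $t$-regular. Let $V$ be a vector space of dimension $\chi+tL\cdot H$, and put
$$G=GL(V),\qquad W=V\otimes\mathcal O(-tH)\oplus\mathcal O .$$
A quotient $q:W\to F$ has a section $s=q|_{\mathcal O}$. Let $R$ be the locally closed subset of the Quot scheme of $W$ where $(F,s)$ is an admissible pair and $V\to H^0(F(tH))$ is bijective. The stack of admissible pairs is $[R/G]$. Let $R_A\subset R$ be the open set of stable pairs, and $R_B\subset R$ the open set where $F$ is semistable.

We filter an admissible pair in two ways. In each case we specify *test subsheaves* $E\subset F$, their *types*, and a *distinguished subsheaf* $F_1$ with pure quotient $F_2$. Types are ordered lexicographically.

**(A)** The test subsheaves are those containing $s$. The type of $E$ is $(-d(E),\chi(E))$. The subsheaf $F_1$ is the saturation of the image of $s$. The *graded pair* is $(F_1\oplus F_2,(s,0))$.

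**(B)** All subsheaves are test subsheaves. The type of $E$ is $(\varphi(E),d(E))$. The subsheaf $F_1$ is the part of the Harder–Narasimhan filtration with slopes at least $\mu$. The *graded pair* is $(F_1\oplus F_2,(0,\bar s))$, where $\bar s$ is the image of $s$.

**Lemma 2.3.** *In both cases $F_1$ is the unique test subsheaf of maximal type. The graded pair is admissible, and its distinguished subsheaf is $F_1$.*

*Proof.* In case (A), a test subsheaf of minimal degree lies in $F_1$. A proper subsheaf of $F_1$ of the same degree has smaller Euler characteristic. The cokernel of the graded pair is the sum of a sheaf of finite length and $F_2$, which is a quotient of $\operatorname{coker}s$.

In case (B), $\varphi$ is nonnegative on quotients of $F_1$ and negative on nonzero subsheaves of $F_2$. Hence $\varphi(E)\le\varphi(F_1)$, and equality forces $E\subset F_1$. If the degrees also agree, then $E=F_1$. The cokernel of the graded pair is the sum of $F_1$ and a quotient of $\operatorname{coker}s$.

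The class of sheaves all of whose quotients have $\varphi\ge0$ is closed under sums. This proves admissibility in both cases. The last assertion follows from the definitions. ∎

In particular $F_1$ and $F_2$ are $t$-regular, so finitely many types of $F_1$ occur. We call the type of $F_1$ the type of the pair. It takes its smallest possible value when $F_1=F$, that is, on $R_A$ in case (A) and on $R_B$ in case (B).

## 3. First comparison theorem

Let $g$ be the arithmetic genus of the curves in $|L|$, and let
$$P_m=\{(Z,C):Z\subset C\}\subset S^{[m]}\times|L|$$
be the relative Hilbert scheme. By [PT, Proposition B.8], the assignment $(Z,C)\mapsto(\mathcal O\to\mathcal Hom(I_{Z/C},\mathcal O_C))$ identifies $P_{\chi+g-1}$ with the fine moduli space $R_A/G$ of stable pairs. We write $\mathbb F_m$ for the universal sheaf on $P_m\times S$. Put
$$e(L)=\min\{D_1\cdot D_2:\ D_1,D_2\text{ effective and nonzero},\ D_1+D_2\in|L|\},$$
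with $\min\emptyset=\infty$.

**Theorem 3.1.** *Let $\chi>0$ and $c=\min(\chi,e(L))$. In degrees at most $2c-2$ there is a ring isomorphism*
$$H^*(\mathfrak M(L,\chi);\mathbb Z)\cong H^*(P_{\chi+g-1};\mathbb Z).$$
*Rationally it matches the Künneth components of the Chern characters of the universal sheaves.*

We use hyperbolic localisation in the following form.

**Theorem 3.2** ([Bra, Theorem 1]; see [Ri, Theorem B] for finite coefficients). *Let $U$ be a locally closed invariant subset of a projective space with a linear $\mathbb G_m$-action. Let $Z$ be open and closed in the fixed locus of $U$. Let $j^\pm:Y^\pm\to U$ be its attractor and repeller, with limit maps $p^\pm:Y^\pm\to Z$. For $\Lambda=\mathbb Z/p$, with $p$ prime,*
$$Rp^+_*(j^+)^!\Lambda\cong Rp^-_!\Lambda .$$

*Proof of Theorem 3.1.* We treat cases (A) and (B) together.

*The strata.* Test subsheaves of a given type are parametrised by a relative Quot scheme, of $\operatorname{coker}s$ or of $F$, which is proper over $R$. By Lemma 2.3, the set $U$ of points of type at most $\tau$ is therefore open.

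Suppose that $\tau$ occurs and is not the type of $F$ itself. Let $i:\Sigma\to U$ be the inclusion of the closed set of points of type $\tau$. We claim that
$$H^k(U,U\setminus\Sigma;\Lambda)=0\qquad\text{for }k<2c.\tag{2}$$

Over $U$, the relative Quot scheme of type $\tau$ maps properly and bijectively to $\Sigma$, hence homeomorphically. So $H^0(F_1(tH))\subset V$ defines a continuous $G$-equivariant map $\rho:\Sigma\to \mathrm{Gr}$ to a Grassmannian. Choose $V=V_1\oplus V_2$ with $V_1\in\mathrm{Gr}$, and put $u=\dim V_1\dim V_2=\dim\mathrm{Gr}$.

*The attractor.* Write $W=W_1\oplus W_2$, where $W_l$ contains $V_l\otimes\mathcal O(-tH)$. The summand $\mathcal O$ is placed in $W_1$ in case (A), and in $W_2$ in case (B). Let $\mathbb G_m\subset G$ act on $(W_1,W_2)$ with weights $(0,-1)$ in case (A) and $(1,0)$ in case (B). The limit of $q$ at zero is the quotient $q(W_1)\oplus F/q(W_1)$; see [HL, Lemma 4.4.3].

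Let $Z\subset U$ consist of the fixed points $W_1/N_1\oplus W_2/N_2$ whose first summand has type $\tau$. It is open and closed in the fixed locus. The weight of the Plücker line is constant on $Z$, so $Y^\pm$ are locally closed subsets of $U$.

We have $Y^+=\rho^{-1}(V_1)$. Indeed, if the limit of $q$ lies in $Z$, then $q(W_1)$ is a test subsheaf of type $\tau$. It is therefore $F_1$, and $V_1=H^0(F_1(tH))$ by dimension. Conversely, if $\rho(q)=V_1$ then $q(W_1)=F_1$. The limit is then the graded pair, which lies in $Z$ by Lemma 2.3.

*The repeller.* Consider a point of $Z$, with $F_l=W_l/N_l$. A quotient $W/N$ tends to this point at infinity exactly when $N\cap W_2=N_2$ and $N$ projects onto $N_1$. Such $N$ are the preimages of graphs of maps $N_1\to F_2$.

All these quotients have determinant $L$. They lie in $U$, because the other conditions defining $U$ are open and invariant, and hold at the limit. So the fibre of $p^-$ is the affine space $\operatorname{Hom}(N_1,F_2)$.

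Since $F_1$ is pure or zero, $N_1$ is locally free, and $\operatorname{Ext}^2(N_1,F_2)=0$. Hence
$$\dim\operatorname{Hom}(N_1,F_2)\ge\chi(W_1,F_2)-\chi(F_1,F_2)=u+c_1(F_1)\cdot c_1(F_2)+\epsilon,$$
where $\epsilon=\chi(F_2)$ in case (A) and $\epsilon=0$ in case (B).

In case (B) both $F_l$ are nonzero. In case (A), admissibility gives $\chi(F_2)\ge\mu\,d(F_2)>0$, and if $F_1=0$ then $\chi(F_2)=\chi$. So every fibre of $p^-$ is an affine space of dimension at least $u+c$.

*Conclusion.* By Theorem 3.2, $R\Gamma(Y^+,(j^+)^!\Lambda)$ lies in degrees at least $2u+2c$. By base change this complex is the costalk of $R\rho_*i^!\Lambda$ at $V_1$. By $G$-equivariance, $R\rho_*i^!\Lambda$ has locally constant cohomology sheaves on $\mathrm{Gr}$, a manifold of real dimension $2u$. Its stalks therefore lie in degrees at least $2c$. This proves (2).

The integral cohomology groups are finitely generated and $p$ is arbitrary, so (2) holds over $\mathbb Z$. Removing the strata one at a time gives
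$$H^k(R,R_A;\mathbb Z)=H^k(R,R_B;\mathbb Z)=0\qquad\text{for }k<2c.$$
The spectral sequence of the Borel construction gives the same vanishing $G$-equivariantly.

Now $[R_A/G]=P_{\chi+g-1}$. Scaling $s$ gives an equivariant deformation retraction of $R_B$ onto the locus $s=0$, whose quotient stack is $\mathfrak M(L,\chi)$. Both universal sheaves are restrictions of the one on $[R/G]\times S$. ∎

## 4. Second comparison theorem

For a linear subspace $B\subset|L|$, let $P_m(B)$ be the part of $P_m$ over $B$.

The punctual Hilbert scheme of length $l$ of $S$ has dimension $l-1$ [Bri]. Hence $\dim C^{[m]}\le m$ for every curve $C\subset S$, reduced or not. Since $P_m(B)$ is locally cut out by $m$ equations in $S^{[m]}\times B$, it is a local complete intersection of pure dimension $m+\dim B$.

**Lemma 4.1.** *Let $X$ be a local complete intersection of pure dimension $l$. Suppose that $X$ has a proper map $f$ to an affine variety, with fibres of dimension at most $r$. Then $H^k_c(X;\mathbb Z)=0$ for $k<l-r$.*

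*Proof.* It suffices to use coefficients $\Lambda=\mathbb Z/p$. The complex $\Lambda[l]$ is perverse [Di, Theorem 5.1.20]. So $Rf_*\Lambda[l]$ lies in perverse degrees at least $-r$ by [BBD, 4.2.4]. Artin vanishing [BBD, §4.1] gives the result. ∎

**Lemma 4.2.** *The restriction $H^k(P_m;\mathbb Z)\to H^k(P_m(B);\mathbb Z)$ is bijective for $k<\dim B$.*

*Proof.* Let $B$ be a hyperplane in $B'$. Apply Lemma 4.1 to $P_m(B')\setminus P_m(B)\to B'\setminus B$. It gives $H^k(P_m(B'),P_m(B);\mathbb Z)=0$ for $k\le\dim B$. Now iterate. ∎

**Lemma 4.3.** *Let $C\subset S$ be an integral curve whose arithmetic and geometric genera differ by $\delta$. Embed $C^{[m]}$ in $C^{[m+1]}$ by adding a smooth point $x$. Then $H^k(C^{[m+1]},C^{[m]};\mathbb Z)=0$ for $k\le m-\delta$.*

*Proof.* The complement is $(C\setminus x)^{[m+1]}$, which is proper over the affine variety $\operatorname{Sym}^{m+1}(C\setminus x)$. By Lemma 4.1 it suffices to show that each fibre $\Phi$ has dimension at most $\delta$.

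Let $\tilde C$ be the normalisation, of genus $\tilde g$. For an ideal $I\in\Phi$ write $I\mathcal O_{\tilde C}=\mathcal O(-\Delta_I)$. These divisors have fixed support and bounded degree, so there are finitely many of them. Let $\Omega$ be the dense open set of effective divisors $E$ of degree $\tilde g$ on the smooth locus such that $h^0(\tilde C,E+\Delta_I-\Delta_{I'})=1$ whenever $\deg\Delta_I=\deg\Delta_{I'}$.

Map $\Phi\times\Omega$ to the compactified Jacobian by $(I,E)\mapsto I(-E)$. If $I'(-E')=fI(-E)$ for a rational function $f$, then
$$E'=E+\Delta_I-\Delta_{I'}+\operatorname{div}f.$$
Given $(I,E)$, the divisor $\Delta_{I'}$ thus determines $E'$, then $f$ up to a scalar, and then $I'$. So the map has finite fibres. The compactified Jacobian has dimension $\tilde g+\delta$ [AIK], and hence $\dim\Phi\le\delta$. ∎

Recall that $L$ is *$b$-very ample* if $H^0(L)\to H^0(L|_Z)$ is onto for all $Z$ of length $b+1$.

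**Theorem 4.4.** *Let $b\ge1$, and let $L$ be $b$-very ample with $e(L)>b$. Let $A$ be very ample, with $a=L\cdot A>A^2$. For $m\ge2b$ there is a ring isomorphism*
$$H^*(P_{m+a};\mathbb Z)\cong H^*(P_m;\mathbb Z)$$
*in degrees less than $b$. Rationally it takes the Künneth components of $\mathrm{ch}(\mathbb F_{m+a})$ to those of $\mathrm{ch}(\mathbb F_m\otimes A)$.*

*Proof.* Let $B\subset|L|$ be a general subspace of dimension $b$. By [KST, Proposition 2.1], every curve in $B$ is reduced and has $\delta\le b$. A reduced curve $D_1+D_2$ has $\delta\ge D_1\cdot D_2$. Since $e(L)>b$, all curves in $B$ are integral.

As $a>A^2$, no curve in $B$ is a component of a member of $|A|$. For $D\in|A|$ we therefore have a morphism over $B$,
$$\alpha:P_m(B)\to P_{m+a}(B),\qquad I_{Z/C}\mapsto I_{Z/C}(-D).$$
It pulls $\mathbb F_{m+a}$ back to $\mathbb F_m\otimes A$.

Fix $C\in B$. Moving $D$ in $|A|$ shows that the restriction of $\alpha$ to $C^{[m]}$ is homotopic to adding $a$ smooth points. By Lemma 4.3 it is an isomorphism on cohomology in degrees less than $b$. By proper base change and the Leray spectral sequence over $B$, the same holds for $\alpha$. Lemma 4.2 finishes the proof. ∎

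**Lemma 4.5.** *The restriction $H^k(S^{[m]}\times|L|;\mathbb Z)\to H^k(P_m;\mathbb Z)$ is bijective for $k\le2(\dim|L|-m)$.*

*Proof.* The fibres of $P_m\to S^{[m]}$ are linear subspaces of $|L|$ of codimension at most $m$. Apply proper base change over $S^{[m]}$. ∎

**Remark 4.6.** For $L=\mathcal O(n)$ on $\mathbb P^2$ we have $e(L)=n-1$. After twisting we may assume that $n\le\chi<2n$, and then $\dim|L|-(\chi+g-1)>n$. Theorem 3.1 and Lemma 4.5 give stabilisation in degrees up to $2n-4$. It fails in degree $2n-2$ by [Y2], so the range in Theorem 3.1 is optimal. The range in Theorem 1.2 is smaller because it also uses Theorem 4.4.

# Part II. Applications

## 5. The stabilisation theorem

*Proof of Theorem 1.2.* Choose $n_1\ge0$ such that $n_1A-K$ is ample, and put
$$n_0=\max(n_1+10,-\chi(\mathcal O_S)).$$
Let $a=L\cdot A$, so that $a\ge n$ and $a>A^2$. We first record three properties of $L$.

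First, $A^n$ is $n$-very ample, and $A'$ has a section vanishing nowhere on any given finite set. So $L$ is $n$-very ample.

Second, $e(L)\ge n-1$. Indeed, let $D_1+D_2\in|L|$, where we may assume that $x=L\cdot D_1$ lies between $n$ and $L^2/2$. The Hodge index theorem gives
$$D_1\cdot D_2=x-D_1^2\ge x-x^2/L^2\ge n-n^2/L^2\ge n-1.$$

Third, $L-K$ is ample and $L\cdot(L-K)\ge10a$. So $h^2(L)=0$, and Riemann–Roch gives $\dim|L|\ge4a-1$.

(1) Define $m$ by the conditions
$$2n\le m<2n+a,\qquad m\equiv\chi+g-1\pmod a.$$
Tensoring with a multiple of $aH$ is an isomorphism of moduli stacks which preserves this congruence. So we may assume that $\chi\ge n$ and $\chi+g-1\ge m$. In degrees at most $n-3$ we obtain
$$H^*(\mathfrak M(L,\chi))\cong H^*(P_{\chi+g-1})\cong H^*(P_m)\cong H^*(S^{[m]}\times|L|).\tag{3}$$
The first isomorphism is Theorem 3.1. The second is an iterate of Theorem 4.4 with $b=n-2$. The third is Lemma 4.5, since $\dim|L|-m\ge a$. In these degrees $|L|$ can be replaced by $\mathbb P^\infty$.

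(2) Let $\zeta$ be the hyperplane class of $|L|$. Let $\mathcal Z\subset\mathcal C\subset P_m\times S$ be the universal subscheme and curve. Grothendieck duality for $\mathcal C$ gives
$$[\mathbb F_m]^\vee=[\mathcal O]-[I_{\mathcal Z}(\mathcal C)],\qquad c_1(\mathbb F_m)=[\mathcal C]=c_1(L)+\zeta .$$
So the algebra generated by the Künneth components of $\mathrm{ch}(\mathbb F_m)$ contains $\zeta$ and the components of $\mathrm{ch}(\mathcal O_{\mathcal Z})$. The latter generate $H^*(S^{[m]};\mathbb Q)$ by [LQW, Theorem 1.2].

Tensoring a universal sheaf with a line bundle from $S$ changes neither this algebra nor its first Chern class. By (3), the classes $\mathrm{ch}_j(\gamma)$ generate $H^*(\mathfrak M(L,\chi);\mathbb Q)$ in our range. Those omitted from the definition of $\mathbb T$ are scalars or zero.

Thus the map from $\mathbb T$ is onto in our range. The Poincaré series of $\mathbb T$ is the series (1) divided by $1-q^2$. By (3) and Göttsche's formula the dimensions agree, so the map is bijective.

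(3) In this case $\mathfrak M(L,\chi)\to M(L,\chi)$ is a $\mathbb G_m$-gerbe. On a fibre $B\mathbb G_m$, the class $\mathrm{ch}_2(H)$ is $L\cdot H$ times a generator. By the Leray–Hirsch theorem,
$$H^*(\mathfrak M(L,\chi);\mathbb Q)=H^*(M(L,\chi);\mathbb Q)[\mathrm{ch}_2(H)].$$
The assertion follows from (2). ∎

## 6. Canonical forms and dimension estimates

In this section $K$ is very ample and $H^1(\mathcal O_S)=0$. We write $M=M(L,1)$, which is a fine moduli space of stable sheaves. For $F\in M$, Serre duality and Riemann–Roch give
$$\operatorname{Ext}^2(F,F)^*=\operatorname{Hom}(F,F\otimes K),\qquad \operatorname{ext}^1(F,F)=L^2+1+\hom(F,F\otimes K).\tag{4}$$

The first estimate uses Mukai's two-form [Muk]. Dimensions of spaces of sheaves on non-reduced curves are also estimated in [Y1].

**Lemma 6.1.** *Let $C=\sum m_iC_i\in|L|$, with the $C_i$ distinct and integral. The sheaves in $M$ with Fitting support $C$ form a set of dimension at most $1+(L^2+w)/2$, where $w=\sum m_i^2K\cdot C_i$.*

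*Proof.* Let $T$ be a smooth affine subvariety of this set, and let $F\in T$. A form $\omega\in H^0(K)$ defines a skew form $\int_S\operatorname{tr}(u\circ v)\,\omega$ on $\operatorname{Ext}^1(F,F)$. Its restriction to the tangent space of $T$ is computed by the component of $\mathrm{ch}_2(\mathbb F)$ in $H^0(\Omega_T^2)\otimes H^2(\mathcal O_S)$ [HL, §10.3].

The $K$-theory class of $\mathbb F|_{T\times S}$ is a sum of direct images from the varieties $T\times\tilde C_i$, where $\tilde C_i$ is the normalisation. Direct image from a curve raises the holomorphic degree on $S$ by one. By Grothendieck–Riemann–Roch the component in question vanishes. So the tangent space of $T$ is isotropic.

Choose $\omega$ whose zero divisor $\Gamma$ meets $C_{\rm red}$ transversally at smooth points. Then $F|_\Gamma$ has length $m_i$ at each of $K\cdot C_i$ points. Hence $\hom(F,(F\otimes K)|_\Gamma)\le w$.

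The radical of the skew form is the kernel of $\omega:\operatorname{Ext}^1(F,F)\to\operatorname{Ext}^1(F,F\otimes K)$. Apply $\operatorname{Hom}(F,-)$ to
$$0\to F\to F\otimes K\to (F\otimes K)|_\Gamma\to0.$$
This shows that the radical has dimension at most $w+1-\hom(F,F\otimes K)$. The dimension of an isotropic subspace is at most the mean of the dimensions of the space and of its radical. Now use (4). ∎

The first part of the next lemma is a form of the familiar fact that obstructions have trace zero [Muk], [HL, §4.5].

**Lemma 6.2.** *Let $F\in M$, and let $r$ be the rank of the multiplication map $H^0(K)\to\operatorname{Hom}(F,F\otimes K)$.*

1. *We have $\dim_FM\ge L^2+1+r$.*
2. *The inequality is strict if $F$ is a vector bundle on a smooth curve $\Gamma\in|K|$ and $\hom(F,F\otimes K)>r$.*

*Proof.* Let $\mathfrak g$ be the Dolbeault algebra of endomorphisms of a finite locally free resolution of $F$. It governs the deformations of $F$ [FIM]. Choose a projection $\pi$ onto representatives of its cohomology, and a homotopy $h$ with $dh+hd=1-\pi$, both coming from a splitting of the complex.

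For $u\in\operatorname{Ext}^1(F,F)$ define formal power series by
$$\alpha=u-\tfrac12h[\alpha,\alpha],\qquad \kappa=\tfrac12\pi[\alpha,\alpha]\in\operatorname{Ext}^2(F,F).$$
By Kuranishi theory [GM], the completed local ring of $M$ at $F$ is $\mathbb C[[u]]/(\kappa)$. The components of $\kappa$ lie in $\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $\mathbb C[[u]]$.

The curvature $\Psi=d\alpha+\frac12[\alpha,\alpha]$ satisfies $\Psi=\kappa+h[\Psi,\alpha]$, by the Jacobi identity. Iterating expresses $\Psi$ linearly in $\kappa$. For $\omega\in H^0(K)$, the functional $\tau_\omega=\int_S\operatorname{str}(-)\,\omega$ kills coboundaries and brackets, so it kills $\Psi$. We obtain a relation $\sigma_\omega(\kappa)=0$, where
$$\sigma_\omega(y)=\tau_\omega(y)+\tau_\omega(h[y,u])+O(u^2),\qquad y\in\operatorname{Ext}^2(F,F).$$
Under (4), the constant term of $\sigma_\omega$ is $\omega\cdot\mathrm{id}_F$.

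Extend a basis of the image of $H^0(K)$ to a basis of $\operatorname{Hom}(F,F\otimes K)$, and write $\kappa=(\kappa',\kappa'')$ accordingly. The relations express the $r$ components of $\kappa'$ as combinations of those of $\kappa''$, with coefficients in $\mathfrak m$. So $\kappa''$ generates the ideal, and (1) follows from (4).

For (2), let $\omega$ define $\Gamma$. It annihilates $F$, so $\omega\cdot\mathrm{id}=d\eta$ for some $\eta$ of degree $-1$ in the $K$-twisted algebra. Since $\operatorname{Ext}^3(F,F)=0$, we have $dh[y,u]=[y,u]$. Integration by parts gives
$$\tau_\omega(h[y,u])=\pm\int_S\operatorname{str}([\eta,u]\,y).$$

Thus the linear term of $\sigma_\omega$ is, up to sign, the class $\nu(u)\in\operatorname{Hom}(F,F\otimes K)$ of $[\eta,u]$. Up to sign, this is the map induced by multiplication by $\omega$ on the self-extension $u$ of $F$. The kernel of $\nu$ is therefore $\operatorname{Ext}^1_\Gamma(F,F)$. As $\Gamma$ has genus $K^2+1$, this kernel has dimension $L^2+1$. By (4), $\nu$ is onto.

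Substitute the expressions for $\kappa'$ into $\sigma_\omega(\kappa)=0$. This changes the coefficients of $\kappa''$ only by elements of $\mathfrak m^2$. Since $\kappa''$ has at least one component, we get a relation among its components in which some coefficient has a nonzero linear term.

If equality held in (1), then $\kappa''$ would be a regular sequence. All coefficients of any relation would then lie in $(\kappa'')\subset\mathfrak m^2$, a contradiction. ∎

## 7. The conjecture of Si and Zhang

*Proof of Theorem 1.3(1).* Here $H^2=6$ and $K=2H$. Let $\Gamma$ be a smooth plane section. It has genus $10$ and canonical bundle $\mathcal O(3)$.

Fix $j\ge1$ and a smooth curve $C\in|jH|$ meeting $\Gamma$ transversally in a set $Z$ of $6j$ points. Fix a line bundle $J$ on $C$ with $\chi(J)=1$, and a surjection $J\to\mathcal O_Z$. Let $n$ be large and put $r=n-j$.

Consider bundles $\bar E$ of rank $r$ on $\Gamma$ with $\chi(\bar E)=\chi-1+6j$, together with a surjection $\bar E\to\mathcal O_Z$ with kernel $E$. These data form an irreducible stack, which maps onto both stacks of bundles. So in general both $E$ and $\bar E$ are stable.

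In general we also have $h^0(\mathcal End\,\bar E(1))\le3r$. Indeed, this holds for a sum of general line bundles whose degrees differ by at most one, because a general line bundle of degree at most $7$ on $\Gamma$ has no sections.

Put $F=\ker(\bar E\oplus J\to\mathcal O_Z)$. It has determinant $\mathcal O(n)$ and Euler characteristic $\chi$. A saturated subsheaf of $F$ either lies in $E$, or is the kernel of a quotient which factors through $\bar E$. For large $n$ we have
$$\frac{\chi-1}{r}<\frac\chi n<\frac{\chi-1+6j}{r},$$
so $F$ is stable.

Since $F$ determines $\bar E$, a general such $F$ lies on a component of dimension at least $9r^2$. On the other hand, a map $F\to F(2)$ is determined by the maps it induces on $\bar E$ and $J$. Riemann–Roch and Serre duality on $\Gamma$ give
$$\hom(F,F(2))\le3r^2+3r+h^0(\mathcal O_C(2)).$$
Formula (4) holds for every stable sheaf. So the dimension of this component lies between
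$$9n^2-18jn\qquad\text{and}\qquad 9n^2-(6j-3)n+O_j(1).$$
For $j=1,4,\dots,4^l$ these intervals are disjoint once $n$ is large. As $l$ is arbitrary, the number of components tends to infinity. ∎

*Proof of Theorem 1.3(2).* Now $K=H$, $H^2=8$, $h^0(K)=5$ and $H^1(\mathcal O_S)=0$. By the Noether–Lefschetz theorem $\operatorname{Pic}S=\mathbb ZH$, so every member of $|H|$ is integral.

Let $\mathcal D\subset M$ be the set of stable bundles of rank $n$ on smooth members of $|H|$. These curves have genus $9$, so $\mathcal D$ is irreducible of dimension $8n^2+5$. The equality $b_2(M)=b_2^\infty$ is Theorem 1.2. The other two assertions are proved in the lemmas below. ∎

**Lemma 7.1.** *For even $n\ge2$, the space $M$ is irreducible of dimension $8n^2+6$.*

*Proof.* We have $\dim|aH|=4a^2-4a+5$ for $a\ge2$, and $\dim|H|=4$. The sheaves on smooth curves of $|nH|$ form an irreducible open set of dimension $8n^2+6$.

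We claim that its complement has dimension at most $8n^2+5$. For singular integral supports this follows directly from Lemma 6.1. Consider supports $\sum_{i=1}^lm_iC_i$ with $C_i\in|a_iH|$, and put $n_i=m_ia_i$. By Lemma 6.1 the corresponding sheaves form a set of dimension at most
$$8n^2+1+5l-8\sum_{i<j}n_in_j-4\sum_i(m_i^2-1)(a_i^2-a_i).$$
This is less than $8n^2+6$ if $l\ge2$, or if $l=1$ and $m_1,a_1\ge2$. For the remaining supports $n\Gamma$ with $\Gamma\in|H|$, Lemma 6.1 gives the bound $8n^2+5$. It gives $8n^2+4$ if we restrict to singular $\Gamma$. This proves the claim.

Distinct members of $|H|$ meet in a finite set. So the rank $r$ in Lemma 6.2 is $5$, unless $F$ is an $\mathcal O_\Gamma$-module for some $\Gamma\in|H|$, in which case it is $4$. By Lemma 6.2(1) and the bounds above, the only possible second component of $M$ is the closure of $\mathcal D$.

Let $F\in\mathcal D$ be a bundle on $\Gamma$. Its degree is $8n+1$. The bundle $\theta=K|_\Gamma$ is a theta characteristic with $h^0(\theta)=4$. The trace gives $\mathcal End\,F\otimes\theta$ a nondegenerate quadratic form with values in the canonical bundle of $\Gamma$. By Mumford's theorem [Mum], the parity of its number of independent sections is constant in connected families.

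The stack of bundles of given rank and degree is connected. We may therefore compute this parity on $\mathcal O^{n-1}\oplus J$, where $\deg J=8n+1$. By Riemann–Roch, $h^0(J\theta)+h^0(J^{-1}\theta)\equiv\deg J\pmod 2$. Hence
$$\hom(F,F\otimes K)\equiv4\big((n-1)^2+1\big)+(n-1)(8n+1)\equiv1\pmod2 .$$
In particular $\hom(F,F\otimes K)>4$. Lemma 6.2(2) gives $\dim_FM>\dim\mathcal D$ at every point of $\mathcal D$. So the closure of $\mathcal D$ is not a component. ∎

**Lemma 7.2.** *For large even $n$ we have $\dim IH^2(M)>b_2(M)$.*

*Proof.* We use rational coefficients. Let $M^\circ$ be the smooth locus of the normalisation of $M_{\rm red}$. Let $\hat M$ be a projective resolution of the normalisation which is an isomorphism over $M^\circ$. By the decomposition theorem [BBD], the restriction $H^2(\hat M)\to H^2(M^\circ)$ factors through $IH^2(M)$. It suffices to show that its image has dimension greater than $b_2(M)$.

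By Lemma 7.1, the closure of $\mathcal D$ is a divisor. Let $\Delta\subset\hat M$ be a prime divisor dominating it. The kernel of the restriction is spanned by divisors whose images in $M$ have codimension at least two. Intersecting with the $(\dim M-1)$-st power of an ample class from $M$ shows that $[\Delta]$ is not in this kernel.

Let $B\subset|L|$ be a general subspace of dimension three, and let $M_B\subset M$ be the set of sheaves with support in $B$. For large $n$ all curves in $B$ are integral, as in the proof of Theorem 4.4. By [SZ2, Theorem 1.2], $M$ is smooth over the integral curves outside a subset of codimension at least four. So $M_B$ lies in $M^\circ$. It is disjoint from $\Delta$, and hence $[\Delta]$ restricts to zero on it.

After twisting to make $\chi$ large, put $m=\chi+g-1$. A stable pair on an integral curve has a stable underlying sheaf, so it lies in $R_A\cap R_B$. Therefore the composite
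$$H^2(M)\hookrightarrow H^2(\mathfrak M)\cong H^2(P_m)\cong H^2(P_m(B))$$
factors through $H^2(M_B)$. Here the isomorphisms are those of Theorem 3.1 and Lemma 4.2. Thus $H^2(M)$ injects into $H^2(M_B)$.

It follows that $H^2(M)$ and $[\Delta]$ span a subspace of $H^2(M^\circ)$ of dimension $b_2(M)+1$. ∎
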